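\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Invariance principle for random walks\\ driven by zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a uniformly elliptic random walk on $\Z^d$ whose steps depend on the local state of a stationary zero-range process. The rate function has increments bounded away from zero and infinity, and the particle jumps need not be symmetric. For $d\ge 11$ we show that the environment seen from the walker converges at a polynomial rate.

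From this we deduce a strong law of large numbers and a functional central limit theorem with non-degenerate covariance. They hold at every density, for every strength of the interaction and whatever the speed of the walker. They extend to $d\ge7$ for rate functions close to linear, and to every dimension for sufficiently long-ranged particle jumps.
\end{abstract}

\noindent{\bf Keywords:} dynamic random environment, zero-range process, second class particle, environment process, invariance principle.

\noindent{\bf AMS classification:} 60K37 (Primary), 60K35, 60F17 (Secondary)

\section{Introduction}

Random walks in dynamic random environment are well understood when the environment forgets its initial state quickly and uniformly \cite{ADR,DL,RV}. Conservative particle systems do neither. Their density fluctuations relax polynomially, and the walker can meet the same particles again and again. A basic problem is to prove, without a small parameter, that the walker is nevertheless diffusive.

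Most of the known results rely on ballistic motion or on the ordering of paths in one dimension. For independent particles, limit theorems at high density under a drift condition are proved in \cite{HHSST,BHSST}. On $\Z$ there are non-perturbative laws of large numbers for symmetric exclusion and for Poisson clouds \cite{HKT,CP}, and a central limit theorem for exclusion when the speed is non-zero \cite{HKT}. For the zero-range process on $\Z$, a law of large numbers for ballistic walks is proved in \cite{ABHS}. The closest earlier work is that of Bethuelsen and V\"ollering \cite{BV}. For a Poisson field of independent particles of any density, they obtain the law of large numbers for $d\ge5$ and the annealed invariance principle for $d\ge9$.

In this paper we treat zero-range processes with a nonlinear rate function. Here the particles interact, there is in general no duality, and the dynamics need not be reversible. We prove a law of large numbers and an invariance principle with positive definite covariance for every uniformly elliptic walker with local dependence on the environment. This holds for every jump kernel when $d\ge11$, and in lower dimensions under the conditions of Section~\ref{sec:ass}. To our knowledge it is the first central limit theorem for a walk in an interacting conservative system that requires neither a small parameter nor a ballisticity condition.

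We compare two walkers by moving them together until they see different configurations, and then restart the estimate. This scheme is due to Redig and V\"ollering \cite{RV}, who assume that the total influence of the initial configuration decays. In a conservative system it does not decay, because an added particle never disappears. What does decay is the sum of the \emph{squared} influences. A concentration inequality for the invariant measure converts this into a bound that holds for most configurations. We measure it in $L^r$ with $r=\log n$, where $n$ is the time horizon. In this norm the freedom of the walker to choose among $n^d$ positions costs only a constant factor. To let the environment relax we force a run of identical steps, as in \cite{CZ}. A run of length $o(\log n)$ suffices, and such runs occur long before time $n$.

The results have two limitations. We expect diffusive behaviour for all $d\ge3$, and our dimension thresholds do not reach this. Also, the invariance principle holds for almost every initial configuration, but it is averaged over the subsequent evolution of the environment.

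Section~\ref{sec:model} contains the model and the notation. In Section~\ref{sec:erg} we prove convergence of the environment process. The main result there is Theorem~\ref{thm:main}, on which everything else rests. The law of large numbers follows in Section~\ref{sec:lln} and the central limit theorem in Section~\ref{sec:clt}. The Appendix contains the concentration inequality.

\section{The model}\label{sec:model}

\subsection{Environment}

Let $g:\N_0\to[0,\infty)$ satisfy $g(0)=0$ and
\[
0<a_-\le g(k+1)-g(k)\le a_+<\infty\qquad(k\ge0),
\]
and let $p$ be a probability measure on $\Z^d$. The environment $(\eta_t)_{t\ge0}$ is the zero-range process with generator
\[
L^Ef(\eta)=\sum_{x,y}g(\eta(x))\,p(y-x)\,[f(\eta-\delta_x+\delta_y)-f(\eta)].
\]
We write $S_t$ for its semigroup and $(\theta_y\eta)(x)=\eta(x+y)$ for the shifts. Fix $\varphi>0$. Let $\nu$ be the product measure whose marginals are proportional to $\varphi^k/(g(1)\cdots g(k))$. Every positive density arises for some $\varphi$. The marginals have superexponential tails, and
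\begin{equation}\label{eq:add}
\nu\big(f(\cdot+\delta_y)\big)=\varphi^{-1}\nu\big(g(\eta(y))f\big).
\end{equation}

We use the following standard facts \cite{Lig,And}. The process is well defined on
\[
\Omega=\Big\{\eta\in\N_0^{\Z^d}:\sum_x m(x)\eta(x)<\infty\Big\},\qquad m(x)=\sum_{n\ge0}2^{-n}\sum_yp^{*n}(y-x)e^{-|y|},
\]
and $\nu$ is stationary. Under the basic coupling of two copies,
\begin{equation}\label{eq:basic}
\E|\eta_t(y)-\xi_t(y)|\le\sum_x|\eta_0(x)-\xi_0(x)|\sum_{n\ge0}\frac{(a_+t)^n}{n!}p^{*n}(y-x).
\end{equation}
The set $\Omega$ is shift invariant. Since $m$ is summable, $\Omega$ carries every measure with uniformly bounded first moments.

The basic coupling of the processes started from $\eta$ and $\eta+\delta_x$ has the form $(\eta_t,\eta_t+\delta_{Z^x_t})$, where $Z^x$ is the \emph{second class particle}. It does not affect $(\eta_t)$. Given the whole path $(\eta_t)$, it is a time-inhomogeneous Markov chain. From $y$ it makes a $p$-distributed jump at rate
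\[
g(\eta_t(y)+1)-g(\eta_t(y))\in[a_-,a_+].
\]
We write $k_t(x,y)=\P(Z^x_t=y\mid(\eta_s)_{s\ge0})$.

\subsection{Lipschitz functions}

For $f:\Omega\to\R$ let
\[
\nabla_xf(\eta)=f(\eta+\delta_x)-f(\eta),\qquad |\nabla f|_2=\Big(\sum_x(\nabla_xf)^2\Big)^{1/2},\qquad|\nabla f|_\infty=\sup_x|\nabla_xf|.
\]
Let $\cL$ be the set of bounded functions $f$ such that
\[
|f(\eta)-f(\xi)|\le\sum_xw(x)|\eta(x)-\xi(x)|
\]
for some summable $w\ge0$. It contains the bounded local functions. It is closed under sums, products, shifts and composition with Lipschitz maps. By \eqref{eq:basic} it is also closed under $S_t$.

We write $\|\cdot\|_r$ for the norm of $L^r(\nu)$. The letter $C$ denotes a constant that may change from line to line. It may depend on the model and on fixed exponents, but not on the test function or on time.

\subsection{The random walker}

Let $\cR\subset\Z^d$ be a finite set that is not contained in an affine hyperplane, and let $\Lambda\ni0$ be a finite subset of $\Z^d$. For each $\eta$ let $\alpha(\eta,\cdot)$ be a probability measure on $\cR$ that depends only on $\eta|_\Lambda$. We assume that for some $\varepsilon>0$,
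\[
\alpha(\eta,z)\ge\varepsilon\qquad(\eta\in\Omega,\ z\in\cR).
\]
Given the environment, the walker $(X_n)_{n\in\N_0}$ is the Markov chain with $X_0=0$ that steps from $x$ to $x+z$ at time $n$ with probability $\alpha(\theta_x\eta_n,z)$. The joint law of environment and walker is $\P_\eta$ if $\eta_0=\eta$, and $\P_\nu$ if $\eta_0$ has law $\nu$.

\subsection{Environment process}

The environment process $\zeta_n=\theta_{X_n}\eta_n$ is a Markov chain on $\Omega$ with transition operator
\[
Pf(\eta)=\sum_{z\in\cR}\alpha(\eta,z)\,Q_zf(\eta),\qquad Q_zf(\eta)=\E_\eta f(\theta_z\eta_1).
\]
Each $Q_z$ preserves $\nu$, but $P$ in general does not. Both operators preserve $\cL$.

Let $U$ be a random site with $|U|\le Cn$, depending in any way on the environment. Summing over its possible values gives $\E_\nu h(\theta_U\eta_t)\le Cn^d\nu(h)$ for $h\ge0$. By Jensen's inequality,
\begin{equation}\label{eq:union}
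\big\|\eta\mapsto\E_\eta h(\theta_U\eta_t)\big\|_r\le Cn^{d/r}\|h\|_r\qquad(r\ge1),
\end{equation}
with $C$ independent of $r$.

\section{Ergodicity of the environment process}\label{sec:erg}

\subsection{Assumptions on the environment}\label{sec:ass}

Put $\bar p=(p+\delta_0)/2$. From now on we assume that one of the following two conditions holds.

\medskip
\noindent{\bf Assumption 1a.} \emph{There is $\kappa>5$ such that $\sup_x\bar p^{*n}(x)\le C(1+n)^{-\kappa}$.}

\medskip
\noindent{\bf Assumption 1b.} \emph{The kernel $p$ is that of simple symmetric random walk, and $a_-/a_+>\frac12+\frac3d$.}

\medskip
The classical bounds on return probabilities give the following examples.
\begin{itemize}
\item If $d\ge11$ and the support of $p$ spans $\R^d$, then Assumption 1a holds with $\kappa=d/2$. This includes totally asymmetric nearest-neighbour jumps.
\item In any dimension, a symmetric kernel with $p(x)\asymp|x|^{-d-\sigma}$ and $0<\sigma<\min(2,d/5)$ satisfies Assumption 1a with $\kappa=d/\sigma$.
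\item For $7\le d\le10$, Assumption 1b covers all $g$ whose increments are sufficiently close to constant.
\end{itemize}
The assumptions are used only through the next lemma, which is proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:kernel}
There are $\gamma\in(3/2,2)$ and $C$ such that, for every environment path, every $y$ and every $t\ge1$,
\[
\Big(\sum_xk_t(x,y)^2\Big)^{1/2}\le Ct^{-\gamma},\qquad\sup_xk_t(x,y)\le Ct^{-3}.
\]
\end{lemma}

\subsection{Statement of the main theorem}

We need a class of test functions that contains all bounded functionals of the walker, with constants that do not depend on their time horizon.

A \emph{probe} is a $\Z^d$-valued process $(Y_i)_{i\in\N_0}$ that is a function of the environment path and of auxiliary independent randomness. In particular, given the environment path, it is independent of the second class particle. The walker is an example.

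\begin{definition}
A function $f\in\cL$ is \emph{$K$-tame} if $\|f\|_\infty\le K$ and there is a probe $Y$ such that, for all $\eta$ and $x$,
\begin{equation}\label{eq:tame}
|\nabla_xf(\eta)|\le K\sum_{i\ge0}\P_\eta(Z^x_i\in Y_i+\Lambda).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:tame}\mbox{}
\begin{enumerate}
\item[a)] A bounded function $f$ of the sites in a finite set $A\ne\emptyset$ is $2|A|\,\|f\|_\infty$-tame.
\item[b)] If $|\Phi|\le1$, then $\eta\mapsto\E_\eta\Phi(X_1,\dots,X_L)$ is $2$-tame for every $L$.
\item[c)] If $f$ is $K$-tame, then $P^nf$ is $2K$-tame. Moreover $Q_z^nf$ is $K$-tame, and for this function the sum in \eqref{eq:tame} can be restricted to $i\ge n$.
\item[d)] If $f$ is $K$-tame, $|a|\le K$ and $q\ge1$, then $f-a$ is $2K$-tame and $|f|^q$ is $qK^q$-tame.
\end{enumerate}
\end{lemma}

Fix from now on a number $c$ with $\frac12<c<\gamma-1$.

\begin{theorem}\label{thm:main}
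There is a probability measure $\mu$ on $\Omega$ with $\mu P=\mu$ that has the following property. For every $q\in[1,\infty)$ there is $C$ such that, for all $K$-tame $f$, all $n\ge1$ and all $z\in\cR$,
\begin{enumerate}
\item[a)] $\|P^nf-\mu(f)\|_{L^q(\nu)}\le CKn^{-c}$;
\item[b)] $\|P^nf-\mu(f)\|_{L^q(\mu)}\le CKn^{-c}$;
\item[c)] $\|Q_z^nf-\nu(f)\|_{L^q(\mu)}\le CKn^{-c}$.
\end{enumerate}
\end{theorem}

Part a) connects the initial law $\nu$ to the stationary law $\mu$. Part b) gives the central limit theorem. Part c) is needed only to show that the covariance is positive definite.

\subsection{Mixing and convergence of the increments}

\begin{corollary}\label{cor:mix}\mbox{}
\begin{enumerate}
\item[a)] For every $f\in L^2(\mu)$ we have $P^nf\to\mu(f)$ in $L^2(\mu)$. In particular, the stationary chain $(\zeta_n,X_{n+1}-X_n)_{n\ge0}$ is ergodic under $\P_\mu$.
\item[b)] The total variation distance between the law of $(X_{t+n}-X_t)_{n\ge0}$ under $\P_\nu$ and the law of $(X_n)_{n\ge0}$ under $\P_\mu$ is at most $Ct^{-c}$.
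\end{enumerate}
\end{corollary}

\begin{proof}
Bounded local functions are tame and dense in $L^2(\mu)$, and $P$ is a contraction of $L^2(\mu)$. So a) follows from Theorem~\ref{thm:main}b). For b), apply Theorem~\ref{thm:main}a) to the functions of Lemma~\ref{lem:tame}b). The resulting bound is uniform in $\Phi$ and $L$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:kernel} and \ref{lem:tame} and of Theorem \ref{thm:main}}\label{sec:proofs}

The plan is as follows. We decompose the path at the first run of $T$ forced steps. During this run the walker ignores the environment. A particle added at the beginning of the run therefore has an effect only if it meets the walker after time $T$. By Lemma~\ref{lem:kernel}, the probabilities of such meetings have $\ell^2$ norm of order $T^{1-\gamma}$. After a meeting, the effect is bounded by the oscillation that we are trying to estimate. The concentration inequality of the Appendix then gives a recursion with factor $\sqrt r\,T^{1-\gamma}$. Since $\gamma>3/2$, this factor is small for some $T=o(r)$.

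\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Suppose first that Assumption 1a holds. We construct $Z^x$ from a Poisson clock of rate $2a_+$ with uniform marks and an independent $\bar p$-random walk. A ring is accepted if its mark is at most the current jump rate divided by $a_+$. The $j$th accepted ring triggers the $j$th step of the walk.

The number of steps up to time $t$ lies between $N^-$, the number of rings with mark at most $a_-/a_+$, and $N^+$, the number of all rings. These are Poisson variables with means $2a_-t$ and $2a_+t$, independent of the walk and of the environment. Hence
\[
k_t(x,y)\le\sum_{n\ge0}\bar p^{*n}(y-x)\,\P(N^-\le n\le N^+).
\]
The probabilities on the right sum to at most $2a_+t+1$. Those with $n\le a_-t$ have an exponentially small sum. The $\ell^2$ norm of $\bar p^{*n}$ is at most $C(1+n)^{-\kappa/2}$. So the two quantities in the lemma are bounded by $Ct^{1-\kappa/2}$ and $Ct^{1-\kappa}$, which suffices because $\kappa>5$.

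Suppose now that Assumption 1b holds, so that $d\ge7$. We use a barrier of the kind familiar from equations in non-divergence form. Put $\varrho=a_-/a_+$ and choose $\beta$ with $\frac32+\frac d4<\beta<\frac{\varrho d}2$. For a large $\ell>d$ let
\[
w(r,x)=r^{-\beta}F(|x|^2/r),\qquad F(u)=(1+u/B)^{-\ell},\qquad B=\frac{2a_+(\ell+1)}d.
\]
Let $\Delta$ be the generator of rate one simple random walk, and write $u=|x|^2/r$. Taylor's formula gives, uniformly in $x$ and $r\ge1$,
\[
\Delta w=r^{-\beta-1}\big(F'(u)+\tfrac2duF''(u)\big)+O(r^{-2})w.
\]
With $s=u/(B+u)\in[0,1)$ and $\beta_\ell=\frac{\varrho d\ell}{2(\ell+1)}$ we have
\[
-\frac{uF'}F=\ell s,\qquad-\frac{a_-F'}F=\beta_\ell(1-s),\qquad\frac{2a_+}d\,\frac{uF''}F=\ell s(1-s).
\]
Since $F'<0<F''$, it follows that for every $a\in[a_-,a_+]$,
\[
\partial_rw-a\Delta w\ge\frac wr\Big(\ell s^2+\beta_\ell(1-s)-\beta-O(r^{-1})\Big).
\]
Now $\ell s^2+\beta_\ell(1-s)\ge\beta_\ell-\beta_\ell^2/(4\ell)$, which exceeds $\beta$ if $\ell$ is large. For such $\ell$ the right-hand side is non-negative once $r\ge r_0$.

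Thus, given the environment path, $w(r_0+t-t',Z^x_{t'}-y)$ is a bounded supermartingale in $t'\in[0,t]$. Therefore
\[
k_t(x,y)\le\frac{w(r_0+t,x-y)}{w(r_0,0)}.
\]
The two quantities in the lemma are then bounded by $Ct^{d/4-\beta}$ and $Ct^{-\beta}$. This suffices because $\beta-d/4>3/2$ and $\beta>3$.
\end{proof}

For any probe $Y$ we have
\[
\P_\eta(Z_i^x\in Y_i+\Lambda)=\sum_{y\in\Lambda}\E_\eta k_i(x,Y_i+y).
\]
Put $h_T(x)=\sum_{i\ge T}\P_\eta(Z^x_i\in Y_i+\Lambda)$ for $T\ge1$. Lemma~\ref{lem:kernel} and Minkowski's inequality give
\begin{equation}\label{eq:late}
\|h_T\|_{\ell^2}\le CT^{1-\gamma},\qquad\|h_T\|_{\ell^\infty}\le CT^{-2},
\end{equation}
uniformly in $\eta$ and in the probe.

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Membership in $\cL$ follows in each case from the closure properties of $\cL$. For a), take $Y_0$ uniform on $A$. Part d) is immediate.

For b) and c), run a walker $X$ in $(\eta_t)$ and a walker $X'$ in $(\eta_t+\delta_{Z^x_t})$, generating their steps from the same uniform variables. They agree up to and including the time
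\[
\tau=\min\{i\ge0:Z^x_i\in X_i+\Lambda\}.
\]
This proves b), with the probe $X$.

For $P^nf$, the event $\{\tau<n\}$ contributes at most $2K\P_\eta(\tau<n)$ to $|\nabla_xP^nf(\eta)|$. On its complement, the second walker sees $\zeta_n+\delta_{Z^x_n-X_n}$ at time $n$. We apply \eqref{eq:tame} to $f$ at $\zeta_n$ and use the Markov property. This gives \eqref{eq:tame} for $P^nf$ with constant $2K$. The new probe equals $X_i$ for $i<n$. For $i\ge n$ it equals $X_n+Y_{i-n}$, where $Y$ is the probe of $f$ applied to the path $(\theta_{X_n}\eta_{n+t})_{t\ge0}$.

For $Q_z^nf$ the first $n$ steps do not depend on the environment. So the same argument applies and only the terms $i\ge n$ appear.
\end{proof}

Fix $z_0\in\cR$ and write $Q=Q_{z_0}$. In the next two statements $f$ is $1$-tame and $F_u=P^uf$.

\begin{lemma}\label{lem:infl}
Let $T,L\ge1$ with $T+L\le n$, let $u\ge L$, and put $G=Q^TF_u$. For $r\ge1$ define
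\[
D=\max_{u-L\le j\le u}\ \max_{y\in\Lambda}\|\nabla_yF_j\|_r.
\]
Then, with $C$ independent of $r$,
\begin{align*}
\big\||\nabla G|_2\big\|_r&\le Cn^{d/r}T^{1-\gamma}D+CL^{1-\gamma},\\
\big\||\nabla G|_\infty\big\|_r&\le Cn^{d/r}T^{-2}D+CL^{-2}.
\end{align*}
\end{lemma}

\begin{proof}
In this proof $X$ denotes the walker whose first $T$ steps are forced to be $z_0$ and whose later steps follow $\alpha$, and $\zeta_i=\theta_{X_i}\eta_i$. Then $G(\eta)=\E_\eta f(\zeta_{T+u})$.

Couple two such walkers as in the previous proof, and let
\[
\tau=\min\{i\ge T:Z^x_i\in X_i+\Lambda\},\qquad\tau'=\min(\tau,T+L).
\]
The walkers agree up to time $\tau'$. Each of the two systems is Markov with respect to the joint filtration. Hence
\[
\nabla_xG(\eta)=\E_\eta\big[\nabla_{Z^x_{\tau'}-X_{\tau'}}F_{T+u-\tau'}(\zeta_{\tau'})\big].
\]
On $\{\tau'<T+L\}$ we sum over the value of $\tau$ and over the relative position $y\in\Lambda$, and then condition on the environment and on $X$. On $\{\tau'=T+L\}$ we use that $F_{u-L}$ is $2$-tame. This gives
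\[
|\nabla_xG(\eta)|\le\sum_{i=T}^{T+L-1}\sum_{y\in\Lambda}\E_\eta\big[k_i(x,X_i+y)\,|\nabla_yF_{T+u-i}(\zeta_i)|\big]+2h_{T+L}(x),
\]
where $h_{T+L}$ is formed with the concatenated probe.

In the first term only $k_i$ depends on $x$. By Minkowski's inequality, Lemma~\ref{lem:kernel} and \eqref{eq:late},
\[
|\nabla G|_2(\eta)\le C\sum_{i=T}^{T+L-1}i^{-\gamma}\sum_{y\in\Lambda}\E_\eta|\nabla_yF_{T+u-i}(\zeta_i)|+CL^{1-\gamma}.
\]
Taking the $L^r(\nu)$ norm and using \eqref{eq:union} proves the first bound. The second is obtained in the same way, with $i^{-3}$ in place of $i^{-\gamma}$.
\end{proof}

\begin{proposition}\label{prop:osc}
For all sufficiently large $n$, uniformly in the $1$-tame function $f$,
\[
\|F_n-\nu(F_n)\|_{\log n}\le Cn^{1-\gamma}(\log n)^2.
\]
\end{proposition}

\begin{proof}
Fix $\vartheta$ with $\frac1{2\gamma-2}<\vartheta<1$. Note that $\vartheta>1/2$. Put
\[
r=\log n,\qquad T=\lceil r^\vartheta\rceil,\qquad N=\lceil2\log_2n\rceil,\qquad L=\Big\lfloor\frac n{2N}\Big\rfloor,
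\]
and let $o_t=\|F_t-\nu(F_t)\|_r$. All constants in this proof are independent of $n$, and hence of $r$.

\emph{Step 1: the effect of one added particle.}
By \eqref{eq:add} and H\"older's inequality, for $s\ge1$,
\[
\|h(\cdot+\delta_y)\|_s\le\|g(\eta(0))/\varphi\|_{s+1}^{1/s}\,\|h\|_{s+1}\le C\|h\|_{s+1}.
\]
Here we used $\|g(\eta(0))\|_{s+1}\le Cs$, which follows from the exponential moments of $\nu$. Next, if $|h|\le2$, then
\[
\|h\|_{r+2}\le2\|h\|_r^{r/(r+2)}\le C(\|h\|_r+n^{-2}),
\]
because $n^{4/(r+2)}\le e^4$. Applying both bounds to $h=F_j-\nu(F_j)$ gives
\begin{equation}\label{eq:one}
\|\nabla_yF_j\|_{r+1}\le C(o_j+n^{-2}).
\end{equation}

\emph{Step 2: the effect of a forced run.}
Let $u\ge L$. Since $Q$ preserves $\nu$, the function $Q^TF_u$ has mean $\nu(F_u)$. We combine Proposition~\ref{prop:mom} of the Appendix, Lemma~\ref{lem:infl} with exponent $r+1$, and \eqref{eq:one}. As $n^{d/(r+1)}\le e^d$, we obtain
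\begin{equation}\label{eq:run}
\|Q^TF_u-\nu(F_u)\|_r\le\rho_n\max_{u-L\le j\le u}o_j+CrL^{1-\gamma},
\end{equation}
where $\rho_n=C(\sqrt r\,T^{1-\gamma}+rT^{-2})$. By the choice of $\vartheta$, $\rho_n\to0$.

\emph{Step 3: waiting for a run.}
Let $\lambda=\varepsilon^T$. Whatever the environment does, a block of $T$ steps equals $(z_0,\dots,z_0)$ with probability at least $\lambda$. Subtract this weight from the law of the block and normalize. This gives
\[
P^T=\lambda Q^T+(1-\lambda)R,
\]
where $Rh(\eta)=\E_\eta h(\theta_U\eta_T)$ for a random site with $|U|\le CT$. The law of the environment is unchanged by this operation, because the subtracted weight does not depend on the environment. Likewise $R^j$ evaluates $h$ at a shift of $\eta_{jT}$ by at most $CjT$. By \eqref{eq:union}, we therefore have $\|R^jh\|_r\le C\|h\|_r$ whenever $jT\le n$.

Let $J=\lfloor L/T\rfloor$ and $2L\le t\le n$. Iterating the decomposition gives
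\[
F_t=\sum_{j=0}^{J-1}\lambda(1-\lambda)^jR^jQ^TF_{t-(j+1)T}+(1-\lambda)^JR^JF_{t-JT}.
\]
Since $T=o(\log n)$, we have $\lambda=n^{-o(1)}$. Hence $(1-\lambda)^J\le n^{-2}$ for large $n$.

From the $j$th term we subtract the constant $\lambda(1-\lambda)^j\nu(F_{t-(j+1)T})$, and we apply \eqref{eq:run}. Since $o_t\le2\|F_t-a\|_r$ for every constant $a$, we obtain
\[
o_t\le C\rho_n\max_{t-2L\le j\le t}o_j+CrL^{1-\gamma}.
\]

\emph{Step 4: iteration.}
For large $n$ we have $C\rho_n\le1/2$. The numbers $\bar o_k=\max\{o_t:2kL\le t\le n\}$, for $0\le k\le N$, then satisfy
\[
\bar o_0\le2,\qquad\bar o_{k+1}\le\tfrac12\bar o_k+CrL^{1-\gamma}.
\]
Hence $o_n\le2^{1-N}+CrL^{1-\gamma}\le Cn^{1-\gamma}(\log n)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may take $K=1$. Fix $c_1\in(c,\gamma-1)$.

\emph{Convergence of the means.}
For $0\le j\le n$, \eqref{eq:union} and Proposition~\ref{prop:osc} give
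\[
|\nu(F_{n+j})-\nu(F_n)|\le\big\|P^j(F_n-\nu(F_n))\big\|_{\log n}\le Cn^{-c_1}.
\]
Summing along $n,2n,4n,\dots$ shows that $\nu(F_n)$ has a limit $\bar f$, and that $|\nu(F_n)-\bar f|\le Cn^{-c_1}$. Since $\log n\ge q$ for large $n$, we conclude that
\begin{equation}\label{eq:conv}
\|P^nf-\bar f\|_q\le C_qn^{-c_1}\qquad\text{for every }q<\infty.
\end{equation}

\emph{Construction of $\mu$.}
Let $f=\ind\{\eta(x)\ge k\}$, which is $2$-tame. For all $n\ge0$ and $j\ge1$,
\[
\nu(P^nf)\le Cj^d\nu(f)+Cj^{-c}.
\]
For $n\le j$ this is \eqref{eq:union}. For $n>j$ we first replace $n$ by $j$, using \eqref{eq:conv}. Taking $j=2^k$ and using the superexponential tails of $\nu$, we get $\nu(P^nf)\le C2^{-ck}$. So the first moments of the measures $\nu P^n$ are bounded, uniformly in $n$ and in the site.

These measures are therefore tight, and by \eqref{eq:conv} they converge on bounded local functions. Their limit $\mu$ has bounded first moments, so $\mu(\Omega)=1$.

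For $f\in\cL$, setting $\eta$ to zero outside a box $B$ changes $f$ by at most $\sum_{x\notin B}w(x)\eta(x)$. By the moment bound, $\nu(P^nf)\to\mu(f)$ for every $f\in\cL$. Thus $\bar f=\mu(f)$ for tame $f$, and \eqref{eq:conv} proves a). Since $P$ preserves $\cL$, we also have $\mu(Pf)=\mu(f)$ for $f\in\cL$. Hence $\mu P=\mu$.

\emph{From $\nu$ to $\mu$.}
Let $h$ be either $P^nf-\mu(f)$ or $Q_z^nf-\nu(f)$. In both cases $h$ is $4$-tame, and
\[
\|h\|_s\le C_sn^{-c_1}\qquad\text{for every }s<\infty.
\]
In the first case this is \eqref{eq:conv}. In the second case Lemma~\ref{lem:tame}c) and \eqref{eq:late} give $|\nabla h|_\infty\le|\nabla h|_2\le Cn^{1-\gamma}$, and we apply Proposition~\ref{prop:mom}.

The function $|h|^q$ is tame with a constant that depends only on $q$. Take $j=\lceil n^q\rceil$. By a) and \eqref{eq:union},
\[
\mu(|h|^q)\le\nu\big(P^j|h|^q\big)+Cj^{-c}\le Cj^{d/s}\|h\|_{qs}^q+Cn^{-cq}.
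\]
Choose $s$ so large that $d/s\le c_1-c$. Then the right-hand side is at most $Cn^{-cq}$. This proves b) and c).
\end{proof}

\section{Law of Large Numbers}\label{sec:lln}

Let $b(\eta)=\sum_zz\,\alpha(\eta,z)$ be the local drift, and put $v=\mu(b)$.

\begin{theorem}\label{thm:lln}
Under Assumption 1a or 1b, $X_n/n\to v$ holds $\P_\nu$-almost surely.
\end{theorem}

\begin{proof}
Under $\P_\mu$ the increments are stationary and ergodic with mean $v$, so the convergence holds $\P_\mu$-almost surely. The event $\{X_n/n\to v\}$ is unchanged if the first $t$ steps are removed. By Corollary~\ref{cor:mix}b), its $\P_\nu$-probability is at least $1-Ct^{-c}$ for every $t$.
\end{proof}

\section{Central Limit Theorem}\label{sec:clt}

Write $W_n=X_n-nv$. We use the martingale method of Gordin and Lif\v sic \cite{GL}, which requires a solution of the Poisson equation for $b-v$. The rate $n^{-c}$ in Theorem~\ref{thm:main} is not summable. We gain the missing factor by applying that theorem to whole blocks of increments.

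\subsection{The corrector}

We need the following inequality of Peligrad, Utev and Wu \cite[Theorem 1]{PUW}. Let $(\xi_j)$ be a stationary sequence adapted to a stationary filtration $(\mathcal F_j)$, with partial sums $s_n$. Then for $q\ge2$,
\begin{equation}\label{eq:puw}
\|s_n\|_{L^q}\le C_q\sqrt n\Big(\|\xi_1\|_{L^q}+\sum_{j\le n}j^{-3/2}\big\|\E[s_j\mid\mathcal F_0]\big\|_{L^q}\Big).
\end{equation}

\begin{lemma}\label{lem:corr}
There is $\chi\in L^2(\mu;\R^d)$ with $\chi-P\chi=b-v$.
\end{lemma}

\begin{proof}
We treat each coordinate separately. Let
\[
\chi_n(\eta)=\E_\eta W_n=\sum_{j<n}(P^jb-v)(\eta).
\]
Theorem~\ref{thm:main}b) gives $\|\chi_n\|_{L^q(\mu)}\le Cn^{1-c}$. Since $c>1/2$, \eqref{eq:puw} yields $\E_\mu|W_n|^q\le C_qn^{q/2}$ for every $q\ge2$.

Fix $0<\epsilon<c-\frac12$, and put
\[
A=n^{1/2+\epsilon},\qquad F(\eta)=\E_\eta\big[W_n\ind\{|W_n|\le A\}\big].
\]
The moment bound with $q$ large gives $\|\chi_n-F\|_{L^2(\mu)}\le C/n$. As $\mu(\chi_n)=0$, it also gives $|\mu(F)|\le C/n$. The function $F$ is $2A$-tame by Lemma~\ref{lem:tame}b). Therefore
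\[
\|\chi_{2n}-\chi_n\|_{L^2(\mu)}=\|P^n\chi_n\|_{L^2(\mu)}\le CAn^{-c}+C/n\le Cn^{1/2+\epsilon-c}.
\]
Hence $\chi_{2^k}$ converges in $L^2(\mu)$ to some $\chi$. Finally $\chi_n-P\chi_n=b-P^nb$, which tends to $b-v$ in $L^2(\mu)$.
\end{proof}

By the lemma,
\begin{equation}\label{eq:mart}
M_n=W_n+\chi(\zeta_n)-\chi(\zeta_0)
\end{equation}
is a $\P_\mu$-martingale. Its increments are stationary, ergodic and square integrable. Put $\Sigma=\E_\mu[M_1M_1^{\mathsf T}]$.

\subsection{CLT for the path of the walker}

Let $W^{(n)}\in C([0,1];\R^d)$ be the linear interpolation of $j/n\mapsto W_j/\sqrt n$.

\begin{theorem}\label{thm:clt}
Suppose Assumption 1a or 1b holds. For $\nu$-almost every $\eta$, the process $W^{(n)}$ converges in law under $\P_\eta$ to a Brownian motion with covariance matrix $\Sigma$. The same convergence holds under $\P_\nu$. The matrix $\Sigma$ is positive definite.
\end{theorem}

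\begin{proof}
Under $\P_\mu$ the sequence $\chi(\zeta_j)$ is stationary and square integrable. Hence $\max_{j\le n}|\chi(\zeta_j)|=o(\sqrt n)$ almost surely. By \eqref{eq:mart} and the invariance principle for stationary ergodic martingale differences \cite{HH}, $W^{(n)}$ converges under $\P_\mu$ to a Brownian motion $B$ with covariance $\Sigma$.

Let $\Psi$ be a Lipschitz function on path space with $|\Psi|\le1$. Put $F_n(\eta)=\E_\eta\Psi(W^{(n)})$ and $t=\lceil n^{1/4}\rceil$. The steps are bounded, so the rescaled path built from the increments after time $t$ is within $Ct/\sqrt n$ of $W^{(n)}$. Hence $\|F_n-P^tF_n\|_\infty\to0$.

The function $F_n$ is $2$-tame, so Theorem~\ref{thm:main}a) gives
\[
\nu\big(|P^tF_n-\mu(F_n)|^{16}\big)\le Cn^{-4c}\le Cn^{-2}.
\]
This is summable in $n$. Since $\mu(F_n)\to\E\Psi(B)$, we obtain $F_n(\eta)\to\E\Psi(B)$ for $\nu$-almost every $\eta$. A countable family of such functions $\Psi$ determines weak convergence, which proves the first claim. The second follows by integration over $\eta$, and the third is Proposition~\ref{prop:pos} below.
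\end{proof}

\subsection{Positivity of the covariance}

If the covariance vanished in some direction, the walker would have to make up for every forced run. Theorem~\ref{thm:main}c) shows that it cannot, since after a long run it behaves as if started afresh.

\begin{proposition}\label{prop:pos}
For every unit vector $e$ we have $e\cdot\Sigma e>0$.
\end{proposition}

\begin{proof}
Suppose that $e\cdot\Sigma e=0$. Put $w_n=e\cdot W_n$ and $h=e\cdot\chi$. By \eqref{eq:mart},
\begin{equation}\label{eq:cob}
w_n=h(\zeta_0)-h(\zeta_n)\quad\text{for all }n,\quad\P_\mu\text{-almost surely.}
\end{equation}
Since $\cR$ is not contained in a hyperplane, there is $z\in\cR$ with $a:=e\cdot(z-v)\ne0$. Choose $A_0$ with $\mu(|h|>A_0)\le1/20$. Choose $t$ such that the total variation distance in Corollary~\ref{cor:mix}b) is at most $1/10$.

By \eqref{eq:cob} we have $\P_\mu(|w_n|\le2A_0)\ge9/10$ for all $n$. The steps are bounded, so there is $A$ such that
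\[
F_L(\eta):=\P_\eta(|w_L|\le A)
\]
satisfies $\nu(F_L)\ge4/5$ for all $L\ge t$. Each $F_L$ is $2$-tame. By Theorem~\ref{thm:main}c), we can fix $T$ so large that $T|a|>A+2A_0$ and
\begin{equation}\label{eq:fresh}
\mu(Q_z^TF_L)\ge3/4\qquad\text{for all }L\ge t.
\end{equation}

Let $\widetilde\P$ be the law of the process that starts from $\mu$, takes $T$ forced steps $z$, and then follows $\alpha$. It has density at most $\varepsilon^{-T}$ with respect to $\P_\mu$. So \eqref{eq:cob} holds $\widetilde\P$-almost surely. Since $w_T=Ta$ under $\widetilde\P$,
\[
w_{T+L}-w_T=h(\zeta_0)-h(\zeta_{T+L})-Ta.
\]
By the choice of $T$, it follows that
\[
\mu(Q_z^TF_L)=\widetilde\P(|w_{T+L}-w_T|\le A)\le\mu(|h|>A_0)+\widetilde\P(|h(\zeta_{T+L})|>A_0).
\]
The law of $\zeta_T$ under $\widetilde\P$ has a bounded density with respect to $\mu$. By Corollary~\ref{cor:mix}a), the last probability therefore tends to $\mu(|h|>A_0)$ as $L\to\infty$. Thus $\limsup_L\mu(Q_z^TF_L)\le1/10$, which contradicts \eqref{eq:fresh}.
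\end{proof}

\appendix
\section{Appendix: a concentration inequality for the invariant measure}

This section concerns only the product measure $\nu$. We need a moment bound that involves only the addition of particles and has the Gaussian factor $\sqrt r$ in front of the $\ell^2$ norm of the gradient.

The starting point is a modified logarithmic Sobolev inequality for the marginal $\pi$ of $\nu$. For $f:\N_0\to(0,\infty)$ bounded away from $0$ and $\infty$,
\begin{equation}\label{eq:mlsi}
\Ent_\pi(f)\le\frac\varphi{a_-}\sum_k\pi(k)\,\psi\big(f(k),f(k+1)\big),\qquad\psi(s,s')=(s-s')\log\frac s{s'}.
\end{equation}
This is due to Caputo, Dai Pra and Posta \cite{CDP}. We recall a short proof. The birth and death chain with birth rate $\varphi$ and death rate $g(k)$ is reversible for $\pi$. Under the basic coupling, copies started from $k$ and $k+1$ stay adjacent until they merge, which they do at rate at least $a_-$. The function $\psi$ is jointly convex and vanishes on the diagonal. By Jensen's inequality, the entropy production $\varphi\sum_k\pi(k)\psi(f(k),f(k+1))$ therefore decays at least like $e^{-a_-t}$ along the semigroup. Integrating over time gives \eqref{eq:mlsi}.

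By subadditivity of entropy, for $F:\Omega\to(0,\infty)$ bounded away from $0$ and $\infty$,
\begin{equation}\label{eq:tens}
\Ent_\nu(F)\le C\sum_x\nu\big(\psi(F,F(\cdot+\delta_x))\big).
\end{equation}
Linearizing around $F=1$ gives the Poincar\'e inequality $\|G-\nu(G)\|_2\le C\||\nabla G|_2\|_2$ for bounded $G$. We now differentiate the $L^s$ norm in $s$, following Aida and Stroock \cite{AS}.

\begin{proposition}\label{prop:mom}
There is $C$ such that, for every bounded measurable $G$ and every $r\ge2$,
\[
\|G-\nu(G)\|_r\le C\Big(\sqrt r\,\big\||\nabla G|_2\big\|_{r+1}+r\,\big\||\nabla G|_\infty\big\|_{r+1}\Big).
\]
\end{proposition}

\begin{proof}
Assume $\nu(G)=0$. Write $\Gamma=|\nabla G|_2$ and $D=|\nabla G|_\infty$, and put $A=\|\Gamma\|_{r+1}$ and $B=\|D\|_{r+1}$. If $A=\infty$ there is nothing to prove. If $B=0$, then $G=0$ almost surely by the Poincar\'e inequality. Otherwise let
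\[
m=(r+1)B,\qquad H=|G|+m.
\]

Fix $s\in[2,r]$ and a site $x$. Let $H_+$ be the larger and $H_-$ the smaller of $H(\eta)$ and $H(\eta+\delta_x)$. Then
\[
\psi(H_+^s,H_-^s)\le s^2\,\frac{H_+^{s-1}}{H_-}\,(\nabla_xG)^2.
\]
If $D\le H/r$, then $H_+\le(1+1/r)H$ and $H_-\ge H/2$. In this case $H_+^{s-1}/H_-\le2eH^{s-2}$. If $D>H/r$, then $H_+\le(r+1)D$ and $H_-\ge m$.

We sum over $x$ and apply \eqref{eq:tens} and H\"older's inequality:
\begin{align*}
\Ent_\nu(H^s)&\le Cs^2\Big(\nu(H^{s-2}\Gamma^2)+m^{-1}(r+1)^{s-1}\nu(D^{s-1}\Gamma^2)\Big)\\
&\le Cs^2\big(\|H\|_s^{s-2}+m^{s-2}\big)A^2\le Cs^2\|H\|_s^{s-2}A^2.
\end{align*}
The last step uses $H\ge m$. Consequently
\[
\frac d{ds}\|H\|_s^2=\frac2{s^2}\|H\|_s^{2-s}\Ent_\nu(H^s)\le CA^2.
\]
Integrating from $2$ to $r$ gives $\|H\|_r\le\|H\|_2+C\sqrt r\,A$. By the Poincar\'e inequality $\|H\|_2\le m+CA$, which completes the proof.
\end{proof}

\end{document}
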